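\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\kb}{{\overline k}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
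\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}

\title{Centralizers in bad characteristic are smooth up to a toroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the schematic centralizer of any element of a reductive group, over any field, contains a connected subgroup of multiplicative type with smooth quotient. A maximal such subgroup is unique up to geometric conjugacy, and it computes the difference between the dimensions of the centralizer and of its Lie algebra. We deduce a sharp bound for this difference and a normal form for conjugacy classes over separably closed fields. We also describe flat centralizers, and the obstruction to flatness for pure unipotent sections, at every prime.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

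Let $G$ be a reductive group over a field $k$ of characteristic $p>0$, and let $g\in G(k)$. If $G$ is connected and $p$ is pretty good, then the centralizer $Z_G(g)$ is smooth. This goes back to Richardson and Springer--Steinberg \cite{Richardson,SS}, and Herpel \cite{Herpel} gave it its final form. Smoothness, at least modulo the center, is what ties $Z_G(g)$ to linear algebra, and it underlies the work of McNinch \cite{McNinch} and Cotner \cite{Cotner} on centralizers over a general base. At bad primes it fails, even for simply connected $G$. The purpose of this paper is to find the statement that replaces it.

Following Sercombe \cite{Sercombe}, we call a connected group of multiplicative type a \emph{toroid}. Over $\kb$, a toroid has the form
\[
A\cong \mathbf G_m^d\times\mu_{p^{n_1}}\times\dots\times\mu_{p^{n_e}}\qquad(n_i\ge1),
\]
and we put $\nu(A)=p^{n_1+\dots+n_e}$. For any $k$-group $Z$ we put
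\[
\delta(Z)=\dim\Lie Z-\dim Z.
\]
Thus $Z$ is smooth exactly when $\delta(Z)=0$, and $\delta(A)=e$. Our main theorem says that a single toroid accounts for all the non-smoothness of a centralizer.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro-main}
Let $G$ be a reductive $k$-group, not necessarily connected. Let $g\in G(k)$ and $Z=Z_G(g)$.
\begin{enumerate}
\item There is a toroid $A\subset Z$, defined over $k$ and maximal over $\kb$, such that $Z/A$ is smooth. In particular $Z_\kb=(Z_\kb)_\red\cdot A_\kb$.
\item Any two such toroids are conjugate under $Z^0(\kb)$.
\item We have $\delta(Z)=\delta(A)$, and this is the largest value of $\delta(A')$ for a maximal toroid $A'$ of $Z_\kb$. In particular, $Z$ is smooth if and only if every maximal toroid of $Z_\kb$ is a torus.
\end{enumerate}
\end{theorem}

We call $A$ a \emph{generic toroid} of $Z$. There is no hypothesis on $p$ or on the isogeny type. Since $G$ may be disconnected, the theorem covers the fixed points of every automorphism of a semisimple group. If $Z$ is smooth and $g$ is unipotent, then $A$ is a maximal torus of $Z$, and $Z_G(A)^0$ is the Levi subgroup that occurs in Bala--Carter theory. In general $A$ is not central, and it can be infinitesimal even when $Z$ contains nontrivial tori (Example~\ref{ex:orthogonal}).

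Earlier results beyond pretty good primes concern particular sources of non-smoothness. For good $p$ not dividing $|\pi_1(\mathscr D(G))|$, the only source is the center \cite[Cor.\ 2.5]{Cotner}. Cotner \cite{Cotner-isogeny} has recently studied the contribution of inseparable central isogenies. Achar--Louren\c co--Richarz--Riche \cite{ALRR} describe the fixed points of pinned automorphisms. For unipotent elements of exceptional groups, $\delta(Z)$ can be read off by comparing the tables in \cite{Lawther} and \cite{LS}. Theorem~\ref{thm:intro-main} explains and bounds these numbers uniformly.

\begin{cor}[Corollary~\ref{cor:bound}]
Let $G$ be connected reductive of semisimple rank $r$, and let $g\in G(k)$. Then
\[
\dim\fg^{\Ad(g)}\le\dim Z_G(g)+\frac r{p-1},
\]
and the multiplicity of the scheme $Z_G(g)_\kb$ is a power of $p$ which is at most $p^{r/(p-1)}$. Both bounds are attained in type $E_8$ for each of $p=2,3,5$.
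\end{cor}

Over an imperfect field, non-smooth centralizers cause a geometric conjugacy class to break up, even if the field is separably closed. This is the origin of the unipotent elements lying in no rational Borel subgroup, studied by Tits \cite{Tits} and Gille \cite{Gille}. We show that all the rational classes in a geometric class meet one orbit of a maximal torus.

\begin{theorem}[Theorem~\ref{thm:rational}]
Let $k$ be separably closed, let $G$ be connected reductive of semisimple rank $r$, and let $g\in G(k)$. There is a maximal $k$-torus $T$ such that every $g'\in G(k)$ which is geometrically conjugate to $g$ is $G(k)$-conjugate to $tgt^{-1}$ for some $t\in T(\kb)$. One can choose $t$ rational over a purely inseparable extension of degree at most $p^{r/(p-1)}$.
\end{theorem}

Finally we turn to group schemes. As in \cite{Cotner}, a section is \emph{pure} if the fibers of its centralizer have locally constant dimension. By \cite[Thm.\ 1.1]{Cotner}, a pure fiberwise unipotent section over a reduced base has a centralizer which is flat, and smooth modulo the center, provided that the residue characteristics are good and do not divide $|\pi_1(\mathscr D(G))|$. The generic toroid controls both conclusions at the remaining primes.

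\begin{theorem}[Theorems~\ref{thm:flat} and \ref{thm:unipotent}, Corollary~\ref{cor:nontorsion}]
Let $R$ be a henselian noetherian local ring of residue characteristic $p$, and let $G$ be a reductive $R$-group scheme.
\begin{enumerate}
\item Let $g\in G(R)$ have flat centralizer. After replacing $g$ by an fppf-locally conjugate section with the same special fiber, $Z_G(g)$ contains a subgroup of multiplicative type with smooth quotient.
\item Suppose that $R$ is a discrete valuation ring of mixed characteristic and that $u\in G(R)$ is pure and fiberwise unipotent. Let $P\subset G$ extend the Jacobson--Morozov parabolic of the generic fiber of $u$. Then $Z_G(u)$ is flat if and only if $P_s$ contains a generic toroid of $Z_G(u)_s$. This always holds if $p$ is not a torsion prime for $G$.
\end{enumerate}
\end{theorem}

Flatness does fail for $G_2$ over $\bZ_2$ (Example~\ref{ex:G2}). We do not determine the generic toroid class by class. Theorem~\ref{thm:intro-main} is also specific to group elements: it is false for elements of $\fg$ (Remark~\ref{rem:lie}).

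\subsection{Outline of the proof}

The proof of Theorem~\ref{thm:intro-main} has two halves. Each is a dimension count, and each rests on one finiteness theorem.

First, there are finitely many unipotent classes in a possibly disconnected reductive group. It follows that $\Lie Z$ has finitely many conjugacy classes of toral subalgebras, so one class is generic. If $B\subset Z$ is the corresponding infinitesimal subgroup, counting dimensions shows that $Z/Z_Z(B)$ is smooth. We pass to $Z_Z(B)/B$ and repeat, and we end with a maximal toroid $A$ such that $Z/Z_Z(A)$ is smooth. Generic tori of restricted Lie algebras, and their description by a density condition, come from Premet \cite{Premet-Cartan} and Bois--Farnsteiner--Shu \cite[\S1]{BFS}. We need a version for group schemes of arbitrary height.

Second, there are finitely many nilpotent orbits in a reductive Lie algebra $\Lie H$. Hence the variety of pairs $(x,\xi)$, with $x\in H$ fixing a nilpotent $\xi$, has dimension $\dim H$. Projecting to $x$ bounds the nilpotent cone of $\Lie Z_H(x)$. For $H=Z_G(A)$ the bound forces $Z_Z(A)/A$ to be smooth. This count is in the spirit of Premet's work on commuting varieties \cite{Premet-commuting}.

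The finiteness of nilpotent orbits in bad characteristic was established type by type, with the help of a computer for $E_7$ and $E_8$. Apart from this input, the proof of Theorem~\ref{thm:intro-main} uses no case analysis.

\subsection{Notation and conventions}

Throughout, $k$ is a field of characteristic $p>0$, and a \emph{$k$-group} is an affine $k$-group scheme of finite type. Subgroups, intersections and centralizers are schematic. We write $Z^B$ for the centralizer in $Z$ of a subgroup $B$, and $Z[F^n]$ for the $n$th Frobenius kernel. Lie algebras are denoted by the corresponding fraktur letters. A reductive $k$-group is a smooth $k$-group whose identity component is reductive. A reductive group scheme over a ring has connected fibers. The closed point of a local scheme is $s$, and the generic point of an integral scheme is $\eta$.

\section{Generic toroids}

In this section $Z$ is an arbitrary $k$-group. We give a criterion for $Z$ to have a maximal toroid $A$ with $Z/Z^A$ smooth, and we prove that such toroids are conjugate.

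\subsection{Preliminaries}

We use the following standard facts; see \cite[II, \S7; IV]{DG} and \cite[A.8.10, A.8.12]{CGP}.

\begin{enumerate}
\item[(a)] If $A$ and $A'$ are toroids, then $\uHom(A',A)$ is \'etale. A central extension of a toroid by a toroid is a toroid. Two commuting toroids in $Z$ generate a toroid.
\item[(b)] Subgroups of $Z[F]$ correspond to restricted subalgebras of $\fz$, and toroids in $Z[F]$ correspond to toral subalgebras. If $Z_\kb$ contains no $\mu_p$, then every element of $\fz_\kb$ is nilpotent and $Z[F]$ is unipotent.
\item[(c)] If $G$ is reductive and $B\subset G$ is of multiplicative type, then $G^B$ is reductive. If $B$ is a toroid, it is central in $(G^B)^0$, so it lies in every maximal torus of $G^B$. These tori are maximal in $G$.
\end{enumerate}

By (a), if $k=\kb$ then a toroid $A\subset Z$ is maximal if and only if $Z^A/A$ contains no $\mu_p$.

\begin{lemma}\label{lem:defect}
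Let $B\subset Z$ be a toroid. Then $\delta(Z)\ge\delta(Z^B)$, with equality if and only if $Z/Z^B$ is smooth.
\end{lemma}

\begin{proof}
We may assume $k=\kb$. Conjugating the inclusion $\iota\colon B\to Z$ gives a monomorphism of fppf sheaves $Z/Z^B\to\uHom(B,Z)$. The tangent space of the target at $\iota$ is the space of Hochschild $1$-cocycles of $B$ with values in $\fz$. Every such cocycle is a coboundary, because $B$ is linearly reductive. So the composite
\[
\fz/\fz^B\hookrightarrow T_1(Z/Z^B)\hookrightarrow T_\iota\uHom(B,Z)
\]
is bijective. As $\fz^B=\Lie Z^B$, we get
\[
\dim T_1(Z/Z^B)-\dim Z/Z^B=\delta(Z)-\delta(Z^B).
\]
The left side is nonnegative. By homogeneity it vanishes exactly when $Z/Z^B$ is smooth.
\end{proof}

\begin{lemma}\label{lem:quotient}
Let $A\subset B\subset Z$ be toroids with $A$ central in $Z$, and put $\overline Z=Z/A$ and $\overline B=B/A$. Then $Z^B/A$ is an open subgroup of $\overline Z{}^{\overline B}$. Hence $Z/Z^B$ is smooth if and only if $\overline Z/\overline Z{}^{\overline B}$ is smooth.
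\end{lemma}

\begin{proof}
Let $Z'\subset Z$ be the preimage of $\overline Z{}^{\overline B}$. Commutators define a homomorphism $Z'\to\uHom(\overline B,A)$ with kernel $Z^B$. The target is \'etale, so $Z^B$ is open in $Z'$. Thus $Z/Z^B\to Z/Z'=\overline Z/\overline Z{}^{\overline B}$ is \'etale and surjective.
\end{proof}

\begin{definition}\label{def:generic}
A toroid $A\subset Z$ is \emph{generic} if $A_\kb$ is a maximal toroid of $Z_\kb$ and $Z/Z^A$ is smooth.
\end{definition}

For centralizers, Proposition~\ref{prop:cartan} will show that this agrees with the terminology of the introduction.

\subsection{Existence}

For $\xi\in\fz_\kb$, let $\ft(\xi)$ be the span of the elements $\xi^{[p^n]}$ with $n\ge N:=\dim\fz$. This is a toral subalgebra commuting with $\xi$, and it is zero exactly when $\xi$ is nilpotent. For a toral subalgebra $\fb\subset\fz_\kb$, put
\[
\fz(\fb)=\{\xi\in\fz_\kb:\ft(\xi)=\fb\}.
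\]
An element $\xi$ lies in $\fz(\fb)$ if and only if $\xi^{[p^N]}$ lies in $\fb$ and in none of the finitely many proper restricted subalgebras of $\fb$. So $\fz(\fb)$ is a locally closed subset of the centralizer of $\fb$.

\begin{lemma}\label{lem:step}
Suppose that $Z_\kb$ contains $\mu_p$, and that $\fz_\kb$ has finitely many $Z(\kb)$-conjugacy classes of toral subalgebras. Then there is a nontrivial toroid $B\subset Z[F]$, defined over $k$, such that $Z/Z^B$ is smooth.
\end{lemma}

\begin{proof}
There are also finitely many classes under $Z^0(\kb)$. The sets $Z^0(\kb)\cdot\fz(\fb)$, one for each such class, form a finite constructible partition of $\fz_\kb$. So exactly one of them is dense. For this class $\fb\ne0$, since the nilpotent elements form a proper closed subset of $\fz_\kb$.

This class has a member defined over $k$. If $k$ is infinite, take $\ft(\xi)$ for a $k$-point $\xi$ of the dense set. If $k$ is finite, the class is stable under Frobenius by its uniqueness, and Lang's theorem for $Z^0_\red$ applies.

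Let $B\subset Z[F]$ correspond to this member. To prove that $Z/Z^B$ is smooth, we may assume $k=\kb$. Since $\fz(\fb)\subset\fz^B$, the morphism
\[
Z^0_\red\times\fz^B\to\fz,\qquad(z,\xi)\mapsto\Ad(z)\xi,
\]
is dominant. It is invariant under the free action $c\cdot(z,\xi)=(zc^{-1},\Ad(c)\xi)$ of $(Z^B)^0_\red$. Therefore
\[
\dim\fz\le\dim Z+\dim\fz^B-\dim Z^B.
\]
This says that $\delta(Z)\le\delta(Z^B)$, and Lemma~\ref{lem:defect} finishes the proof.
\end{proof}

\begin{prop}\label{prop:existence}
Suppose that for every toroid $A\subset Z_\kb$, the Lie algebra of $Z_\kb^A/A$ has finitely many conjugacy classes of toral subalgebras. Then $Z$ has a generic toroid defined over $k$.
\end{prop}

\begin{proof}
Consider the toroids $A\subset Z$ for which $Z/Z^A$ is smooth. The trivial group is one of them. Choose one for which $C=Z^A$ is minimal. Replace $A$ by the largest toroid in the center of $C$. This does not change $Z^A$.

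Suppose that $(C/A)_\kb$ contains $\mu_p$. Lemma~\ref{lem:step} gives a nontrivial toroid $\overline B\subset C/A$ whose centralizer has smooth quotient. Its preimage $B\subset C$ is a toroid, and $C/C^B$ is smooth by Lemma~\ref{lem:quotient}. Since $Z^B=C^B$, Lemma~\ref{lem:defect} gives $\delta(Z)=\delta(C)=\delta(Z^B)$. So $Z/Z^B$ is smooth. Minimality now forces $Z^B=C$. Thus $B$ is a central toroid of $C$ strictly containing $A$, a contradiction. Hence $A_\kb$ is maximal.
\end{proof}

\subsection{Conjugacy}

\begin{prop}\label{prop:conjugacy}
If $k=\kb$, then any two generic toroids of $Z$ are conjugate under $Z^0(k)$.
\end{prop}

\begin{proof}
Let $A$ be generic, and put $B=A[F]$ and $D=Z^B$. Note that $\Lie B=\fa$. By Lemma~\ref{lem:defect},
\[
\delta(Z)\ge\delta(D)\ge\delta(D^A)=\delta(Z^A)=\delta(Z).
\]
So $\delta(D)=\delta(Z)$, and $A$ is generic in $D$. By Lemma~\ref{lem:quotient}, $A/B$ is generic in $D/B$.

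We claim that every element of the restricted Lie algebra $\fd/\fa$ is nilpotent. The algebra $\fd$ is graded by the character group of $A$, whose torsion subgroup is a $p$-group. If $\xi\in\fd$ has weight $\chi$, then $\xi^{[p^n]}$ has weight $p^n\chi$. For large $n$, either $p^n\chi$ is not a weight of $\fd$ or $p^n\chi=0$. In both cases $\xi^{[p^n]}\in\Lie Z^A$. Now $(\Lie Z^A)/\fa$ embeds in $\Lie(Z^A/A)$, which consists of nilpotent elements. So the homogeneous elements of $\fd/\fa$ are nilpotent. They span $\fd/\fa$, and they form a set closed under the bracket. Jacobson's form of Engel's theorem \cite[Ch.\ II, \S2]{Jacobson}, applied to a faithful restricted representation, proves the claim.

Thus $\ft(\xi)\subset\fa$ for all $\xi\in\fd$, and $\fz(\fa)$ is a nonempty open subset of $\fd$. Consider the map
\[
Z^0_\red\times\fz(\fa)\to\fz,\qquad(z,\xi)\mapsto\Ad(z)\xi.
\]
If $(z,\xi)$ and $(z',\xi')$ have the same image, then $z^{-1}z'$ normalizes $\fa$. The group $D(k)$ has finite index in this normalizer, so the fibers have dimension at most $\dim D$. The image therefore has dimension at least $\dim Z+\delta(D)=\dim\fz$. It is a dense constructible subset of $\fz$.

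Let $A'$ be a second generic toroid. The dense sets attached to $A$ and $A'$ meet, so $A[F]$ and $A'[F]$ are conjugate under $Z^0(k)$. After conjugating we may assume that both equal $B$. Then $A/B$ and $A'/B$ are generic in $D/B$. By induction on $n$, for all groups $Z$ at once, $A[F^n]$ and $A'[F^n]$ are conjugate under $Z^0(k)$ for every $n$.

The Frobenius kernels of a toroid are schematically dense in it after any base change. So for large $n$ we have $Z^A=Z^{A[F^n]}$, and likewise for $A'$. We may thus assume $Z^A=Z^{A'}$. Then $A$ and $A'$ are commuting maximal toroids, so they are equal.
\end{proof}

\section{Centralizers over a field}

In this section $G$ is a reductive $k$-group, $g\in G(k)$, and $Z=Z_G(g)$. We prove the main theorem and draw its consequences over $k$.

\subsection{The structure theorem}

These are the two finiteness results that we need.

\begin{theorem}\label{thm:finiteness}
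Let $H$ be a possibly disconnected reductive group over an algebraically closed field.
\begin{enumerate}
\item $H$ has finitely many unipotent conjugacy classes \textup{(\cite{Lusztig-finite}, \cite[I.4.1]{Spaltenstein})}.
\item $H$ has finitely many orbits on the nilpotent cone of $\Lie H$ \textup{(\cite{HS}; see \cite[2.8]{Jantzen})}.
\end{enumerate}
\end{theorem}

Suppose that $k=\kb$, and let $g=g_{\mathrm{ss}}u$ be the Jordan decomposition. Both factors lie in the Zariski closure of $\langle g\rangle$, so $Z=Z_{G'}(u)$ with $G'=Z_G(g_{\mathrm{ss}})$. The group $G'$ is reductive by (c). So in the next two proofs we may assume that $g=u$ is unipotent.

\begin{lemma}\label{lem:finite}
Let $k=\kb$ and let $A\subset Z$ be a toroid. Then $\Lie(Z^A/A)$ has finitely many conjugacy classes of toral subalgebras.
\end{lemma}

\begin{proof}
Put $H=G^A$ and $C=Z^A=Z_H(u)$. The subalgebras in question correspond to the toroids $B$ with $A\subset B\subset C$ such that $B/A$ is killed by Frobenius. Each such $B$ lies in a maximal torus of $H$. These tori are conjugate, and for each such torus $T$ the group $(T/A)[F]$ has finitely many subgroups. So the groups $B$ fall into finitely many $H(k)$-conjugacy classes.

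Fix one such $B$. If $h\in H(k)$ and $hBh^{-1}\subset C$, then $h^{-1}uh$ is a unipotent element of the reductive group $H^B$. If $h_1^{-1}uh_1$ and $h_2^{-1}uh_2$ are conjugate in $H^B(k)$, then $h_1\in C(k)\,h_2\,H^B(k)$. In that case $h_1Bh_1^{-1}$ and $h_2Bh_2^{-1}$ are conjugate under $C(k)$. Now apply Theorem~\ref{thm:finiteness}(1) to $H^B$.
\end{proof}

\begin{prop}\label{prop:cartan}
Let $k=\kb$ and let $A$ be any maximal toroid of $Z$. Then $(Z^A)^0=A\times V$, where $V$ is smooth, connected and unipotent.
\end{prop}

\begin{proof}
Put $H=G^A$, $C=Z_H(u)$ and $S=A_\red$. The torus $S$ is central in $H$. Every torus of $C$ commutes with $A$, so it lies in $S$. Hence $C^0_\red=S\times V$ with $V$ smooth, connected and unipotent.

Let $\fn\subset\fc$ be the closed set of nilpotent elements. Since $C/A$ contains no $\mu_p$, the algebra $\fc/\fa$ consists of nilpotent elements. So for large $n$, the rule $\xi\mapsto\xi^{[p^n]}$ defines a morphism $\fc\to\fa$ whose fiber over $0$ is $\fn$. It follows that
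\begin{equation}\label{eq:lower}
\dim\fn\ge\dim\fc-\dim\fa.
\end{equation}

For an upper bound, let $\mathcal N$ be the nilpotent cone of $\Lie H$ and put
\[
\mathcal X=\{(x,\xi)\in H\times\mathcal N:\Ad(x)\xi=\xi\}.
\]
The part of $\mathcal X$ lying over one nilpotent orbit has dimension $\dim H$. So $\dim\mathcal X=\dim H$ by Theorem~\ref{thm:finiteness}(2). Consider the morphism
\[
H\times S\times\fn\to\mathcal X,\qquad(h,t,\xi)\mapsto(t\,huh^{-1},\Ad(h)\xi).
\]
By uniqueness of the Jordan decomposition, the image point determines $t$ and $huh^{-1}$. It therefore determines $h$ up to $C(k)$, and $h$ then determines $\xi$. So the fibers have dimension at most $\dim C$, and
\begin{equation}\label{eq:upper}
\dim\fn\le\dim C-\dim S=\dim V.
\end{equation}

Let $Q=C^0/A$, a group of dimension $\dim V$. We show that $C[F]\to Q[F]$ is faithfully flat. Let $E\subset C$ be the preimage of $Q[F]$, so that $E[F]=C[F]$. The Frobenius of $E$ takes values in $A^{(p)}$, so $E/E[F]$ is of multiplicative type. The group $E/(A\cdot E[F])$ is a quotient of this group and also of the unipotent group $Q[F]$. Hence it is trivial, as required.

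The kernel of $C[F]\to Q[F]$ is $A[F]$. Comparing orders and using \eqref{eq:lower} and \eqref{eq:upper}, we find
\[
\dim\Lie Q=\dim\fc-\dim\fa\le\dim V=\dim Q.
\]
So $Q$ is smooth. Since $V\cap A=1$, the map $V\to Q$ is a closed immersion of smooth connected groups of the same dimension. It is an isomorphism, and $C^0=A\times V$.
\end{proof}

\begin{theorem}\label{thm:main}
The group $Z=Z_G(g)$ has a generic toroid defined over $k$, and any two generic toroids are conjugate under $Z^0(\kb)$. Every maximal toroid $A$ of $Z_\kb$ satisfies $\delta(A)\le\delta(Z)$, and the following conditions on $A$ are equivalent.
\begin{enumerate}
\item $A$ is generic.
\item $Z_\kb/A$ is smooth.
\item $\delta(A)=\delta(Z)$.
\end{enumerate}
If they hold, then $Z_\kb=(Z_\kb)_\red\cdot A$ as fppf sheaves.
\end{theorem}

\begin{proof}
Existence follows from Lemma~\ref{lem:finite} and Proposition~\ref{prop:existence}. Conjugacy is Proposition~\ref{prop:conjugacy}.

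Now let $k=\kb$ and let $A$ be maximal. By Proposition~\ref{prop:cartan}, $Z^A/A$ is smooth and $\delta(Z^A)=\delta(A)$. The first fact shows that $Z/A\to Z/Z^A$ is smooth and surjective, so (1) and (2) are equivalent. The second fact and Lemma~\ref{lem:defect} give the inequality and the equivalence of (1) and (3).

If $Z/A$ is smooth, then $Z_\red\to Z/A$ is a surjective orbit map onto a reduced scheme. It is faithfully flat by generic flatness and homogeneity. This proves the last assertion.
\end{proof}

\begin{example}\label{ex:orthogonal}
Let $k=\kb$ and $p=2$. Let $G=\GL_n\rtimes\langle g\rangle$, where $g$ is the inverse-transpose involution. The subgroup $Z\cap\GL_n$ is given by ${}^tx\,x=1$. These are $n(n+1)/2$ equations, and $\fz$ is the space of symmetric matrices. Hence $\delta(Z)\le n$.

The diagonal subgroup $A=\mu_2^n$ satisfies $(Z^A)^0=A$, so it is a maximal toroid. As $\delta(A)=n$, it is generic and $Z/A$ is smooth. For $n\ge3$ the standard bilinear form contains a hyperbolic plane, so $Z$ also contains a nontrivial torus. Thus the maximal toroids of $Z$ are not all conjugate.
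\end{example}

\begin{remark}\label{rem:lie}
The theorem does not extend to elements of the Lie algebra. Let $G=\PGL_2$ and $p=2$, and let $e,f$ be opposite root vectors. The group $Z_G(e)$ has dimension $1$. Its Lie algebra is $ke\oplus kf$, which consists of nilpotent elements. So $Z_G(e)$ is not smooth and contains no nontrivial toroid.
\end{remark}

\subsection{Bounds}

From now on $G$ is connected, of semisimple rank $r$. Let $T$ be a maximal torus of $G_\kb$, with character group $X$. For $w$ in the Weyl group, let $d(w)$ be the order of the torsion subgroup of $X/(1-w)X$. This quotient is the character group of the fixed point scheme $T^w$.

\begin{cor}\label{cor:bound}
Let $A$ be a generic toroid of $Z_\kb$. There are a maximal torus $T$ and a Weyl group element $w$ such that $A\subset T^w$ and $\dim A=\dim T^w$. Consequently $\nu(A)$ divides $d(w)$, and
\[
p^{\delta(Z)}\le\nu(A)\le p^{r/(p-1)}.
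\]
The multiplicity of $Z_\kb$, that is, the length of $Z_\kb/(Z_\kb)_\red$, divides $\nu(A)$.
\end{cor}

\begin{proof}
Assume $k=\kb$. Let $M=(G^A)^0$, and let $T$ be a maximal torus of $M$. Since $g\in G^A$, the coset $Mg$ contains an element $\dot w$ normalizing $T$. Multiplying $\dot w$ by an element of $N_M(T)$, we may assume that its class $w$ acts on the root system of $M$ as a twisted Coxeter element. Such an element fixes no nonzero vector in the span of the coroots of $M$ \cite[\S7]{Springer}.

It follows that the torus $(T^w)^0_\red$ is central in $M$. So it commutes with $g$ and with $A$, and it lies in $A$ by maximality. On the other hand $A\subset T^w$, because $\dot w$ centralizes $A$. Thus $A/A_\red$ embeds in $T^w/(T^w)^0_\red$, a finite group scheme of order $d(w)$.

Let $X'$ be the saturation of $(1-w)X$ in $X$. It has rank at most $r$, and $d(w)$ divides the index of $(1-w)X'$ in $X'$. Write the characteristic polynomial of $w$ on $X'$ as a product $\prod_{n>1}\Phi_n^{m_n}$ of cyclotomic polynomials. The index is $\prod_{n>1}\Phi_n(1)^{m_n}$, whose $p$-adic valuation is
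\[
\sum_{j\ge1}m_{p^j}\le\frac r{p-1}.
\]
The inequalities follow, since $\delta(Z)=\delta(A)$. Finally, $Z=A\cdot Z_\red$, so $Z/Z_\red\cong A/(A\cap Z_\red)$. This is a quotient of $A/A_\red$.
\end{proof}

\begin{example}
Let $G$ be of type $E_8$ over $k=\kb$, with $p\in\{2,3,5\}$, and put $m=8/(p-1)$. Let $w$ be the $(30/p)$th power of a Coxeter element. Its characteristic polynomial is $\Phi_p^m$, so $A:=T^w$ is isomorphic to $\mu_p^m$.

Every eigenvalue of $1-w$ has absolute value greater than $1$. As the roots are the shortest nonzero vectors of $X$, no root lies in $(1-w)X$. Thus $(G^A)^0=T$.

Let $g$ be a representative of $w$. Then $(Z^A)^0=A$, so $A$ is a maximal toroid and $\delta(Z)\ge m$. The scheme $Z/Z_\red$ has a tangent space of dimension $\delta(Z)$, and it is a quotient of a generic toroid. So its length is at least $p^m$. Both bounds of Corollary~\ref{cor:bound} are therefore attained.
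\end{example}

\subsection{Conjugacy over imperfect fields}

\begin{theorem}\label{thm:rational}
Let $k$ be separably closed. Let $A\subset Z$ be a generic toroid and let $T\supset A$ be a maximal $k$-torus of $G$. Suppose that $g'\in G(k)$ is conjugate to $g$ over $\kb$. Then
\[
g'=x\,tgt^{-1}x^{-1}\qquad\text{for some }x\in G(k),\ t\in T(k').
\]
Here $k'=k(a_1^{1/p^{n_1}},\dots,a_e^{1/p^{n_e}})$ for suitable $a_i\in k^\times$, and the $n_i$ are the invariants of $A$. In particular $[k':k]\le p^{r/(p-1)}$.
\end{theorem}

\begin{proof}
The transporter $E=\{y\in G:ygy^{-1}=g'\}$ is a right $Z$-torsor. Its quotient $E/A\subset G/A$ is a form of $Z/A$, so it is smooth and has a $k$-point $\overline y$. Since $T$ is split, the image of $\overline y$ in $G/T$ lifts to some $x\in G(k)$. Then $x^{-1}\overline y\in(T/A)(k)$.

The fiber of $T\to T/A$ over this point is an $A$-torsor. By Kummer theory
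\[
\mathrm H^1(k,A)=\prod_i k^\times/(k^\times)^{p^{n_i}},
\]
so this fiber has a point $t$ over a field $k'$ of the stated form. We have $xt\in E(k')$, and $[k':k]\le\nu(A)$. Corollary~\ref{cor:bound} gives the degree bound.
\end{proof}

\begin{cor}
Let $k$ be separably closed. Every unipotent element of $G(k)$ lies in a Borel subgroup defined over an extension of $k$ of degree at most $p^{r/(p-1)}$.
\end{cor}

\begin{proof}
The group $G$ is split, so it descends to $\overline{\mathbf F}_p\subset k$. There are finitely many unipotent classes, so each class over $\kb$ has a representative over $\overline{\mathbf F}_p$. This representative lies in a Borel $k$-subgroup. Take it as $g$ in Theorem~\ref{thm:rational}.
\end{proof}

\section{Centralizers over a general base}

We now apply the structure theorem to sections of reductive group schemes. We first describe flat centralizers, and then decide when a pure unipotent section has one.

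\subsection{Flat centralizers}

\begin{theorem}\label{thm:flat}
Let $R$ be a henselian noetherian local ring of residue characteristic $p$, and let $G$ be a reductive $R$-group scheme. Suppose that $g\in G(R)$ has flat centralizer. Then there are a section $g'\in G(R)$ and a closed subgroup $A\subset Z_G(g')$ of multiplicative type such that
\begin{enumerate}
\item $g'_s=g_s$, and $g'$ is fppf-locally conjugate to $g$;
\item $A_s$ is a generic toroid of $Z_G(g')_s$;
\item $Z_G(g')/A$ is smooth over $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $Z_G(g)$ is flat, the quotient $\mathcal O=G/Z_G(g)$ is an algebraic space \cite[Cor.\ 6.3]{Artin}. It is smooth over $R$ because $G$ is. The orbit map $\mathcal O\to G$ is a monomorphism of finite type, so $\mathcal O$ is a separated scheme \cite[II.6.15]{Knutson}.

Choose a generic toroid of $Z_G(g)_s$. The scheme of subgroups of multiplicative type of $G$ is smooth \cite[XI, 4.1]{SGA3}, and $R$ is henselian. So this toroid lifts to a subgroup $A\subset G$ of multiplicative type. The fixed point scheme $\mathcal O^A$ is smooth \cite[A.8.10]{CGP}, and its special fiber contains $g_s$. Lift this point to $g'\in\mathcal O^A(R)\subset G(R)$. Then $A\subset Z_G(g')$, and (1) and (2) hold.

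The group $Z_G(g')$ is an fppf form of $Z_G(g)$, so it is flat. The quotient $Z_G(g')/A$ is therefore a flat affine $R$-scheme of finite type \cite[VIII, 5.1; IX, 2.3]{SGA3}. Its special fiber is smooth by Theorem~\ref{thm:main}. As $R$ is local, the quotient is smooth along the whole image of the identity section. Its geometric fibers are homogeneous, so it is smooth.
\end{proof}

\subsection{Pure unipotent sections}

Let $\lambda$ be a cocharacter of a split maximal torus of $G$. Let $P(\lambda)$ be the corresponding parabolic subgroup. Let $U_2(\lambda)$ be its smooth normal subgroup generated by the root groups of weight at least $2$. We call $\lambda$ a \emph{Dynkin cocharacter} if it comes from an $\mathfrak{sl}_2$-triple in the complex group with the same root datum.

We use one consequence of the theorem of Clarke and Premet \cite{CP}, which proves Lusztig's conjectures \cite{Lusztig-small} on unipotent pieces.

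\begin{theorem}[Clarke--Premet]\label{thm:CP}
Let $G$ be connected reductive over $k=\kb$, and let $\lambda$ be a Dynkin cocharacter. There is a dense open $P(\lambda)$-stable subset of $U_2(\lambda)$ whose points $x$ all satisfy $Z_G(x)(k)\subset P(\lambda)(k)$.
\end{theorem}

In particular, the inclusion holds whenever the $P(\lambda)$-orbit of $x$ is dense in $U_2(\lambda)$. It concerns $k$-points only. Theorem~\ref{thm:main} identifies what is missing.

\begin{theorem}\label{thm:unipotent}
Let $R$ be a discrete valuation ring of mixed characteristic $(0,p)$, and let $G$ be a reductive $R$-group scheme. Let $u\in G(R)$ be pure and fiberwise unipotent. Let $P$ be the parabolic $R$-subgroup extending the Jacobson--Morozov parabolic of $u_\eta$, and let $A$ be a generic toroid of $Z_G(u)_s$. Then $Z_P(u)$ is the schematic closure of $Z_G(u)_\eta$, and
\[
Z_G(u)_s/Z_P(u)_s\cong A/(A\cap P_s).
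\]
In particular, $Z_G(u)$ is flat if and only if $A\subset P_s$.
\end{theorem}

\begin{proof}
We may extend $R$ and assume that it is complete with algebraically closed residue field $k$. Then $P=P(\lambda)$ for a Dynkin cocharacter $\lambda$ such that $u_\eta$ lies in $U_2=U_2(\lambda)$. Since $U_2$ is closed, $u\in U_2(R)$.

In characteristic $0$, the centralizer of $u_\eta$ lies in $P_\eta$, and the $P_\eta$-orbit of $u_\eta$ is dense in $(U_2)_\eta$. By purity,
\[
\dim Z_P(u)_s\le\dim Z_G(u)_s=\dim P_s-\dim(U_2)_s.
\]
So the $P_s$-orbit of $u_s$ is dense as well. We now argue as in \cite{Cotner}. On each fiber, the orbit map $P\to U_2$ is a flat map onto an open subset. Hence it is flat, and so is $Z_P(u)$. The generic fiber of $Z_P(u)$ is $Z_G(u)_\eta$, which proves the first assertion.

By Theorem~\ref{thm:CP}, $Z_P(u)_s$ contains $(Z_G(u)_s)_\red$. So Theorem~\ref{thm:main} gives $Z_G(u)_s=A\cdot Z_P(u)_s$, which is the second assertion.

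Finally, $Z_G(u)$ is flat if and only if it equals $Z_P(u)$. As $Z_P(u)$ is flat, this can be tested on the two fibers.
\end{proof}

Recall that $p$ is a \emph{torsion prime} for $G$ if it divides $|\pi_1(\mathscr D(G))|$ or is a torsion prime of the root system \cite[I, \S4]{SS}. The irreducible root systems having a bad prime which is not a torsion prime are $C_n$ $(n\ge2)$ with $p=2$, and $G_2$ with $p=3$.

\begin{cor}\label{cor:nontorsion}
In Theorem~\ref{thm:unipotent}, if $p$ is not a torsion prime for $G$, then $Z_G(u)$ is flat.
\end{cor}

\begin{proof}
It suffices to prove the following statement over $k=\kb$. Let $\lambda$ be a Dynkin cocharacter, and let $x\in U_2(\lambda)$ have dense orbit under $P=P(\lambda)$. Then $Z_G(x)^0\subset P$.

Let $\widetilde G$ be the simply connected cover of $\mathscr D(G)$, and let $\widetilde x$ be the unipotent lift of $x$. The kernel of $\widetilde G\to G$ is \'etale. So the connected group $Z_G(x)^0$, acting on $\widetilde G$ by conjugation, fixes $\widetilde x$. Its image in the adjoint group therefore lies in the image of $Z_{\widetilde G}(\widetilde x)$. By Theorem~\ref{thm:CP}, the group $Z_{\widetilde G}(\widetilde x)$ lies in the parabolic subgroup defined by $\lambda$ as soon as its identity component does. We may thus assume that $G$ is simply connected and simple.

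If $p$ is good, then $Z_G(x)/Z(G)$ is smooth \cite[Cor.\ 2.5]{Cotner}, and Theorem~\ref{thm:CP} suffices.

Let $G=\Sp(V)$. Then $\lambda$ is the sum of the positive coroots of a subgroup $\prod\Sp_{2a_i}\times\prod\GL_{b_j}$, and $P$ is the stabilizer of the filtration of $V$ defined by $\lambda$. Consider the condition on $y\in U_2(\lambda)$ that
\[
(y-1)^i\colon\mathrm{gr}_{-i}V\to\mathrm{gr}_iV
\]
be bijective for all $i\ge0$. It is open and $P$-stable. It holds for the product of the simple root elements of the above subgroup, so it holds for $x$. The filtration is then the weight filtration of $x-1$. Its terms are built from kernels and images of powers of $x-1$, so the group scheme $Z_G(x)$ preserves them.

Let $G=G_2$ and $p=3$, and let $A$ be a generic toroid of $Z_G(x)$. If $A$ is a torus, then $Z_G(x)$ is smooth and we are done. Otherwise the element $w$ of Corollary~\ref{cor:bound} has order $3$. Then $A=T^w\cong\mu_3$, and $G^A$ is the long root subgroup $\SL_3$.

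Since $A$ is maximal, $x$ lies in no proper Levi subgroup of $\SL_3$, so it is regular there. From $\fg=\mathfrak{sl}_3\oplus k^3\oplus(k^3)^*$ we get $\dim\fg^{\Ad(x)}=5$. Hence $\dim Z_G(x)=5-\delta(A)=4$, and $\lambda$ belongs to the subregular class.

The sum $\lambda'$ of the positive coroots of $\SL_3$ also belongs to this class, and we may choose it so that $x\in U_2(\lambda')$. By dimensions, the $P(\lambda')$-orbit of $x$ is dense in $U_2(\lambda')$. So some element of $Z_G(x)(k)$ conjugates $P$ to $P(\lambda')$. This element lies in $P$ by Theorem~\ref{thm:CP}. Therefore $P=P(\lambda')\supset A$, and $Z_G(x)\subset P$ by Theorem~\ref{thm:main}.
\end{proof}

\begin{example}\label{ex:G2}
Let $G$ be split of type $G_2$ over $\bZ_2$, with short simple root $\alpha$ and long simple root $\beta$. Let $u=x_\alpha(1)$ and $\lambda=\alpha^\vee$. Then $P=P(\lambda)$ has relative dimension $9$, and the roots of $U_2(\lambda)$ are $\alpha$, $3\alpha+\beta$ and $-\beta$.

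In characteristic $2$, the operator $\Ad(u)-1$ maps the Lie algebra of the maximal torus onto $\fg_\alpha$. It also satisfies
\[
e_{2\alpha+\beta}\mapsto\pm3e_{3\alpha+\beta},\qquad e_{-\alpha-\beta}\mapsto\pm3e_{-\beta}.
\]
So the $P_s$-orbit of $u_s$ is dense. By Theorem~\ref{thm:CP}, both fibers of $Z_G(u)$ have dimension $6$, and $u$ is pure.

Let $L\subset\fg_s$ be the span of $e_\beta$, $e_{\alpha+\beta}$, $e_{2\alpha+\beta}$ and $e_{3\alpha+\beta}$. The element $u_s$ has order $2$, so it fixes a subspace of $L$ of dimension at least $2$. In $L\cap\fp_s$ it fixes only the line through $e_{3\alpha+\beta}$. Hence $Z_G(u)_s\not\subset P_s$, and $Z_G(u)$ is not flat.
\end{example}

\end{document}
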